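\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Ld}{\mathcal L^d}
\newcommand{\LN}{\mathcal L^N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Self-affine sets at the critical dimension]{Self-affine sets at the critical dimension: an exact criterion for positive volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

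\begin{document}

\begin{abstract}
We settle the critical case of the volume problem for typical self-affine
sets.  Let $A_1,\ldots,A_m$ be invertible $d\times d$ matrices with
$\|A_i\|+\|A_j\|<1$ for $i\ne j$, and let $K_v$ be the attractor of the maps
$x\mapsto A_ix+v_i$.  If $\sum_i|\det A_i|=1$, then $K_v$ has zero Lebesgue
measure for almost every $v$.  Hence a typical $K_v$ has positive volume if
and only if $\sum_i|\det A_i|>1$.  The proof rests on a result valid for every
system of invertible affine contractions with $\sum_i|\det A_i|=1$: positive
volume, nonempty interior, and the open set condition are equivalent.  This
extends the theorems of Schief for similitudes and of Lagarias and Wang for a
single matrix, with no domination, irreducibility, or commutation hypothesis.
The obstacle is that neighboring cylinders can have unrelated shapes.  We
treat the cylinders near a typical point as a population of bounded mean size,
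show that its side branches have integrable lifetime, and combine this with a
density theorem for random blow-ups.
\end{abstract}

\maketitle

\section{Introduction}

Fix the linear parts of a system of affine contractions of $\R^d$ and choose
the translations at random.  When does the attractor have positive volume?
Falconer \cite{Falconer1988} introduced the affinity dimension and proved that,
when it is at most $d$, it equals the Hausdorff dimension for almost all
translations.  He assumed that the matrices have norm less than $1/3$, and
Solomyak \cite{Solomyak1998} relaxed this to $1/2$.  Under the latter
assumption, Jordan, Pollicott, and Simon \cite{JPS2007} proved that the volume
is almost surely positive if the affinity dimension exceeds $d$.  If it is
smaller than $d$, the volume is always zero.  These results do not decide the
case of affinity dimension exactly $d$, where the typical attractor has full
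Hausdorff dimension.

The critical case is understood when cylinders of equal volume have comparable
shapes.  Building on work of Bandt and Graf \cite{BandtGraf1992}, Schief
\cite{Schief1994} proved that a self-similar set of similarity dimension $d$
and positive volume has interior points and satisfies the open set condition.
Lagarias and Wang \cite{LagariasWang1996} obtained interior points when all the
maps have the same linear part; see also He and Lau \cite{HeLau2008}.  For
transversal families of self-similar sets on the line, Peres, Simon, and
Solomyak \cite{PSS2000} showed that the Hausdorff measure in the similarity
dimension vanishes at almost every parameter for which the pieces intersect.
Above the critical dimension, positive volume need not give interior points,
even for similitudes \cite{CJPPS2006}.  To our knowledge, both the typical
volume and the existence of interior points have remained open for general
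linear parts at the critical dimension.

We answer both questions in every dimension.  Write $K_v$ for the attractor of
the maps $x\mapsto A_ix+v_i$, and put $\Delta:=\sum_i|\det A_i|$.  The
affinity dimension equals $d$ exactly when $\Delta=1$.  If
$\|A_i\|+\|A_j\|<1$ for all $i\ne j$, we prove that
\begin{equation}\label{eq:intro-main}
 \Delta=1
 \quad\Longrightarrow\quad
 \Ld(K_v)=0\ \text{ for almost every }v.
\end{equation}
Thus $\Delta>1$ is the exact condition for a typical attractor to have
positive volume.  On the way we prove that, for arbitrary invertible
contractions with $\Delta=1$ and for every $v$,
\begin{equation}\label{eq:intro-interior}
 \Ld(K_v)>0
 \quad\Longleftrightarrow\quad
 \Int K_v\ne\varnothing
 \quad\Longleftrightarrow\quad
 \text{the open set condition holds}.
\end{equation}

Most of the difficulty lies in obtaining interior points.  For similitudes, a
volume count bounds the number of cylinders near a given cylinder of the same
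size, and the Lebesgue density theorem shows that these neighbors nearly fill
a ball.  Neither step carries over to general affine maps.  A volume count does
not prevent many thin cylinders from crossing the ellipsoid around a given
one, and the density theorem fails for ellipsoids of arbitrary shape and
orientation.

We replace the first step by an estimate for a population.  Enlarge every
cylinder in its own coordinates, and consider the enlarged cylinders of level
$n$ that contain a uniform point of the attractor.  Because $\Delta=1$, their
mean number is bounded in $n$.  The population consists of a spine and of side
branches, as in the method of Lyons, Pemantle, and Peres \cite{LPP1995}.  The
side branches are dependent, since one point determines all of them, but they
form a stationary sequence.  This is enough to show that their lifetime has
finite mean.  Geometrically,
\begin{equation}\label{eq:intro-log}
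 \Ee\log^+(1/\delta)<\infty,
\end{equation}
where $\delta$ is the distance from a uniform point to the first-level pieces
other than its own.  A Borel--Cantelli argument familiar from smooth ergodic
theory \cite{LedrappierStrelcyn1982} then shows that a random blow-up of the
attractor adds no new points near a typical point.

We replace the second step by proving that the random blow-up is dense.  Here
the density theorem is used only for round balls.  If the closure of the
blow-up is invariant under a proper subspace, the direction of strongest
expansion modulo that subspace turns out to be a further invariant direction.
Together, the two steps place a ball inside the attractor.

To deduce \eqref{eq:intro-main}, we show that the parameters with volume at
least a given positive number have no density point.  This strategy was used
on the line in \cite{PSS2000}.  In our setting, the interior ball supplies two
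fixed cylinders that are adjacent at all small scales, and a definite fraction
of small perturbations is incompatible with their remaining disjoint in
measure.

Section~\ref{sec:model} fixes notation and states the results.
Sections~\ref{sec:population} and~\ref{sec:blowup} prove the population
estimate and the density of blow-ups, and Section~\ref{sec:interior} derives
\eqref{eq:intro-interior}.  Sections~\ref{sec:transversality}
and~\ref{sec:typical} prove \eqref{eq:intro-main}.  The last two sections treat
the noncritical cases and collect the conclusions.  The classical facts that
we use are stated in the appendix.

\section{Model and main result}\label{sec:model}

Let $d\ge1$ and $m\ge2$.  All vector norms are Euclidean, all matrix norms are
operator norms, and $B(x,r)$ is an open ball.  Fix
$A_1,\ldots,A_m\in GL_d(\R)$ and set
\[
 a:=\max_i\|A_i\|,\qquad
 b:=\min_i\|A_i^{-1}\|^{-1},\qquad
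 \Delta:=\sum_{i=1}^m|\det A_i|,\qquad N:=md.
\]
We always assume $a<1$.  For $v=(v_1,\ldots,v_m)\in\R^N$, put
$f_i(x):=A_ix+v_i$.  The attractor $K=K_v$ is the unique nonempty compact set
with $K=\bigcup_if_i(K)$.  The \emph{open set condition} means that there is a
nonempty open set $O$ whose images $f_i(O)$ are pairwise disjoint subsets of
$O$.

\begin{theorem}[Main criterion]\label{thm:main}
Suppose that
\begin{equation}\label{eq:norm}
 \kappa:=1-\max_{i\ne j}\bigl(\|A_i\|+\|A_j\|\bigr)>0.
\end{equation}
Then, for $\LN$-almost every $v$,
\[
 \Ld(K_v)>0\quad\Longleftrightarrow\quad\Delta>1.
\]
If $\Delta=1$, the set $\{v:\Ld(K_v)>0\}$ is a countable union of closed null
sets.
\end{theorem}

The second result does not require \eqref{eq:norm}.

\begin{theorem}[Interior criterion]\label{thm:interior}
Suppose that $\Delta=1$, and let $v\in\R^N$ be arbitrary.  The following are
equivalent:
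\begin{enumerate}
\item[(a)] $\Ld(K)>0$;
\item[(b)] $\Int K\ne\varnothing$;
\item[(c)] the open set condition holds.
\end{enumerate}
In that case $K=\overline{\Int K}$ and $\Ld(\partial K)=0$.
\end{theorem}

\paragraph{One-dimensional examples.}
Take $d=1$, $m=2$, $A_1=\lambda$, and $A_2=1-\lambda$, with $0<\lambda<1$.
Then $\Delta=1$ and $\kappa=0$, and $K_v$ is the interval between the two fixed
points.  Thus the strict inequality in \eqref{eq:norm} cannot be replaced by
$\kappa\ge0$.  If $m=3$, $A_i=1/3$, and $v=(0,1/3,2/3)$, then \eqref{eq:norm}
holds and $K_v=[0,1]$.  Thus the exceptional set in Theorem~\ref{thm:main} can
be nonempty.

\medskip

Let $\Sigma_n:=\{1,\ldots,m\}^n$ and $\Sigma:=\{1,\ldots,m\}^{\N}$, and let
$\sigma$ be the shift on $\Sigma$.  For $w=w_1\cdots w_n$, write
\[
 f_w:=f_{w_1}\circ\cdots\circ f_{w_n},\qquad
 A_w:=A_{w_1}\cdots A_{w_n},\qquad
 K^w=K_v^w:=f_w(K),
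\]
and let $[w]\subseteq\Sigma$ be the set of sequences beginning with $w$.  The
first $n$ letters of $\omega$ are denoted by $\omega|n$.  The coding map is
\[
 \pi(\omega)=\pi_v(\omega):=\sum_{k\ge0}A_{\omega|k}\,v_{\omega_{k+1}}.
\]
It is jointly continuous in $(v,\omega)$, linear in $v$, and satisfies
\begin{equation}\label{eq:coding}
 \pi_v(\Sigma)=K_v,\qquad
 \pi_v(w\omega)=f_w(\pi_v(\omega)),\qquad
 |\pi_v(\omega)|\le\Lambda|v|,\quad\Lambda:=\frac1{1-a}.
\end{equation}
Put
\[
 p_i:=\frac{|\det A_i|}{\Delta},\qquad
 p_w:=p_{w_1}\cdots p_{w_n},\qquad
 \Pp:=p^{\otimes\N},\qquad
 \mu=\mu_v:=(\pi_v)_*\Pp.
\]

\begin{lemma}[Volume identities]\label{lem:volume}
Suppose that $\Delta=1$ and $\Ld(K)>0$.  Then
\begin{align}
 \Ld(K^w\cap K^{w'})&=0
 &&(w,w'\in\Sigma_n,\ w\ne w'),\label{eq:disjoint}\\
 \pi_*\bigl(\Pp|_{[w]}\bigr)&=\frac{\Ld|_{K^w}}{\Ld(K)}
 &&(w\in\Sigma_n,\ n\ge0).\label{eq:uniform}
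\end{align}
In particular, $\mu$ is normalized Lebesgue measure on $K$.  Every subset of
$K$ of full $\mu$-measure is dense in $K$.
\end{lemma}

\begin{proof}
We have $\sum_{w\in\Sigma_n}\ind_{K^w}\ge\ind_K$, and both sides have integral
$\Ld(K)$.  They therefore agree almost everywhere, which gives
\eqref{eq:disjoint}.  Since $p_w=|\det A_w|$,
\[
 p_w(f_w)_*\bigl(\Ld|_K\bigr)=\Ld|_{K^w}.
\]
Summing over $w\in\Sigma_1$ shows that $\Ld|_K/\Ld(K)$ satisfies the invariance
equation \eqref{eq:invariance}, so it equals $\mu$.  Now \eqref{eq:uniform}
follows from $\pi_*(\Pp|_{[w]})=p_w(f_w)_*\mu$.  Finally, every nonempty
relatively open subset of $K$ contains some $K^w$, and $\mu(K^w)\ge p_w>0$.
\end{proof}

For $\Delta=1$, the argument runs as follows:
\[
\begin{aligned}
 \Ld(K_v)\ge\gamma>0
 &\ \Longrightarrow\
 \begin{cases}
  \text{integrable side-branch lifetime}&
     \text{(Proposition~\ref{prop:lifetime})},\\
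  \text{dense random blow-ups}&
     \text{(Proposition~\ref{prop:dense})}
 \end{cases}\\
 &\ \Longrightarrow\ K_v\text{ contains a ball}
   \qquad\text{(Theorem~\ref{thm:interior})}\\
 &\ \Longrightarrow\ v\text{ is not a density point of }
   \{u:\Ld(K_u)\ge\gamma\}
   \qquad\text{(Theorem~\ref{thm:critical})}.
\end{aligned}
\]
Only the last implication uses \eqref{eq:norm}.

\section{Extinction of side branches}\label{sec:population}

In this section and the next, $v$ is fixed, $\Delta=1$, and $\Ld(K)>0$.  We
count the enlarged cylinders that contain a typical point, and sort them by the
level at which their word leaves the coding of that point.

Let $H:=K+\overline B(0,1)$.  For $n\ge1$ and $\omega\in\Sigma$, define
\begin{align*}
 Y_n(\omega)&:=\#\{w\in\Sigma_n:\pi(\omega)\in f_w(H)\},\\
 Z_n(\omega)&:=\#\{w\in\Sigma_n:w_1\ne\omega_1,\ \pi(\omega)\in f_w(H)\}.
\end{align*}
Thus $Y_n$ is the whole population at level $n$, and $Z_n$ is the part that
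left the spine $(\omega|k)_{k\ge0}$ at the first step.

\begin{lemma}[Mean size of a side branch]\label{lem:side}
\[
 \sum_{n\ge1}\Ee Z_n\le\frac{\Ld(H)}{\Ld(K)}.
\]
\end{lemma}

\begin{proof}
The word $\omega|n$ is always counted by $Y_n(\omega)$.  Every other word in
$\Sigma_n$ has a unique representation $w=(\omega|k)w'$ with $0\le k<n$ and
$w'_1\ne\omega_{k+1}$.  By \eqref{eq:coding} and the injectivity of
$f_{\omega|k}$,
\[
 \pi(\omega)\in f_w(H)
 \quad\Longleftrightarrow\quad
 \pi(\sigma^k\omega)\in f_{w'}(H).
\]
Hence
\[
 Y_n=1+\sum_{k=0}^{n-1}Z_{n-k}\circ\sigma^k.
\]
Shift invariance of $\Pp$ and Lemma~\ref{lem:volume} give
\[
 1+\sum_{k=1}^n\Ee Z_k
 =\Ee Y_n
 =\sum_{w\in\Sigma_n}\frac{\Ld(K\cap f_w(H))}{\Ld(K)}
 \le\sum_{w\in\Sigma_n}|\det A_w|\,\frac{\Ld(H)}{\Ld(K)}
 =\frac{\Ld(H)}{\Ld(K)}.
\]
Let $n\to\infty$.
\end{proof}

A point close to another first-level piece has a long-lived side branch.
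Define
\[
 \delta(\omega):=\dist\Bigl(\pi(\omega),\ \bigcup_{j\ne\omega_1}K^j\Bigr).
\]
The next statement is \eqref{eq:intro-log} in the form that we need.

\begin{proposition}[Distance to the other pieces]\label{prop:lifetime}
\[
 \sum_{n\ge1}\Pp(\delta\le a^n)<\infty.
\]
In particular, $\delta>0$ almost surely.
\end{proposition}

\begin{proof}
Suppose that $\delta(\omega)\le b^k$ with $k\ge1$.  By compactness, there are
$w\in\Sigma_k$ with $w_1\ne\omega_1$ and $y\in K^w$ such that
$|\pi(\omega)-y|\le b^k$.  Since $\|A_w^{-1}\|\le b^{-k}$,
\[
 |f_w^{-1}(\pi(\omega))-f_w^{-1}(y)|\le1,\qquad f_w^{-1}(y)\in K.
\]
Thus $\pi(\omega)\in f_w(H)$ and $Z_k(\omega)\ge1$.  Consequently
$\Pp(\delta\le b^k)\le\Ee Z_k$.

Choose an integer $q\ge1$ with $a^q\le b$.  Then
$a^n\le b^{\lfloor n/q\rfloor}$, and Lemma~\ref{lem:side} gives
\[
 \sum_{n\ge1}\Pp(\delta\le a^n)
 \le q\Bigl(1+\sum_{k\ge1}\Ee Z_k\Bigr)<\infty.\qedhere
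\]
\end{proof}

\section{Density of random blow-ups}\label{sec:blowup}

We now enlarge $K$ by applying inverse maps in a random order.  Such blow-ups
of self-similar sets were studied by Strichartz \cite{Strichartz1998}.  For
$\tau\in\Sigma$, put
\[
 F_0:=\mathrm{id},\qquad
 F_n:=f_{\tau_n}\circ\cdots\circ f_{\tau_1},\qquad
 M_n:=A_{\tau_n}\cdots A_{\tau_1},\qquad
 U_\tau:=\bigcup_{n\ge0}F_n^{-1}(K).
\]
The union is increasing because $f_i(K)\subseteq K$.

The holes of $K$ near a point $x\in K$ are measured by
\[
 \eta_n(x):=\sup_{0<|h|\le a^{n/2}}\frac{\dist(x+h,K)}{|h|}\in[0,1].
\]
This function is lower semicontinuous, hence Borel.

\begin{lemma}[Small holes along a subsequence]\label{lem:holes}
There are integers $n_1<n_2<\cdots$ such that, for $\Pp$-almost every $\tau$,
the set
\[
 D_\tau:=\Bigl\{z\in U_\tau:\lim_{j\to\infty}\eta_{n_j}(F_{n_j}z)=0\Bigr\}
\]
is dense in $U_\tau$.
\end{lemma}

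The definition makes sense because each $z\in U_\tau$ has $F_nz\in K$ for all
large $n$.

\begin{proof}
If $\dist(x+h,K)\ge\theta|h|$ with $0<\theta\le1$, then
\[
 B(x+h,\theta|h|)\subseteq B(x,2|h|)\setminus K.
\]
Hence $\eta_n(x)\to0$ at every Lebesgue density point of $K$.  By
Lemma~\ref{lem:volume} and dominated convergence, $\int\eta_n\dd\mu\to0$.
Choose $(n_j)$ with
\[
 \sum_j\int\eta_{n_j}\dd\mu<\infty.
\]
Let $\tau$ and $\omega$ be independent with law $\Pp$.  For $n\ge k\ge0$, the
point
\[
 F_nF_k^{-1}(\pi(\omega))=\pi(\tau_n\cdots\tau_{k+1}\omega)
\]
has law $\mu$.  Therefore, for every $k$,
\[
 \Ee\sum_{j:\,n_j\ge k}\eta_{n_j}\bigl(F_{n_j}F_k^{-1}(\pi(\omega))\bigr)<\infty.
\]
By Fubini's theorem, almost every $\tau$ has the following property: for every
$k$ and $\mu$-almost every $x\in K$, the point $F_k^{-1}(x)$ belongs to
$D_\tau$.  By Lemma~\ref{lem:volume}, these points are dense in $F_k^{-1}(K)$.
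\end{proof}

\begin{proposition}[Dense blow-ups]\label{prop:dense}
For $\Pp$-almost every $\tau$, the set $U_\tau$ is dense in $\R^d$.
\end{proposition}

\begin{proof}
Fix $\tau$ for which the conclusion of Lemma~\ref{lem:holes} holds.  The rest
of the proof is deterministic.  Put
\[
 W:=\overline{U_\tau},\qquad
 V:=\{e\in\R^d:W+\R e\subseteq W\}.
\]
Then $V$ is a linear subspace.  Since $W$ is nonempty, it suffices to show that
$V=\R^d$.

Suppose otherwise, and let $P\ne0$ be the orthogonal projection onto
$V^\perp$.  Set $\lambda_n:=\|PM_n^{-1}\|$.  From
$1=\|P\|\le\lambda_n\|M_n\|$ we obtain $\lambda_n^{-1}\le a^n$.  Choose $h_n$
in a direction where the norm of $PM_n^{-1}$ is attained, scaled so that
\[
 |h_n|=\lambda_n^{-1},\qquad
 e_n:=PM_n^{-1}h_n\in V^\perp,\qquad |e_n|=1.
\]
After passing to a subsequence of $(n_j)$, we may assume that $e_{n_j}$
converges to a unit vector $e\in V^\perp$.

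Fix $z\in D_\tau$ and $t\in\R$.  For all large $n$, we have $F_nz\in K$ and
$|th_n|\le a^{n/2}$.  By the definition of $\eta_n$, there is $g_n\in\R^d$ with
\[
 F_nz+th_n+g_n\in K,\qquad
 |g_n|\le\eta_n(F_nz)\,|t|\,\lambda_n^{-1}.
\]
Applying $F_n^{-1}$ gives $z+M_n^{-1}(th_n+g_n)\in W$.  As $W$ is invariant
under $V$, we may discard the $V$-component of the displacement.  Thus
\[
 z+te_n+PM_n^{-1}g_n\in W,\qquad
 |PM_n^{-1}g_n|\le\lambda_n|g_n|\le\eta_n(F_nz)\,|t|.
\]
Let $n=n_j\to\infty$.  Since $W$ is closed, $z+te\in W$.

The vector $e$ does not depend on $z$ or $t$, and $D_\tau$ is dense in $W$.
Hence $W+\R e\subseteq W$, that is, $e\in V$.  This is impossible for a unit
vector in $V^\perp$.
\end{proof}

\section{Positive volume implies interior}\label{sec:interior}

The distance estimate says that the blow-up coincides with $K$ near a typical
point.  Since the blow-up is dense and $K$ is closed, such a point is interior.

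\begin{proof}[Proof of Theorem~\ref{thm:interior}]
(a)$\Rightarrow$(b).
Let $\tau$ and $\omega$ be independent with law $\Pp$.  Put $x:=\pi(\omega)$
and, for $n\ge1$,
\[
 \delta_n:=\delta(\tau_n\cdots\tau_1\omega)
 =\dist\Bigl(F_nx,\ \bigcup_{j\ne\tau_n}K^j\Bigr).
\]
Each $\delta_n$ has the law of $\delta$.  By Proposition~\ref{prop:lifetime}
and the first Borel--Cantelli lemma, almost surely every $\delta_n$ is positive
and $\delta_n>a^n$ for all large $n$.  Hence, almost surely,
\[
 \rho:=\inf_{n\ge1}a^{-n}\delta_n>0.
\]
Fix an outcome for which $\rho>0$ and $U_\tau$ is dense, as
Proposition~\ref{prop:dense} allows.

Let $y\in U_\tau\cap B(x,\rho)$, and let $n\ge0$ be the least integer with
$F_ny\in K$.  If $n\ge1$, then
\[
 |F_ny-F_nx|<a^n\rho\le\delta_n,
\]
so $F_ny$ belongs to no $K^j$ with $j\ne\tau_n$.  It must then belong to
$f_{\tau_n}(K)$, which gives $F_{n-1}y\in K$ and contradicts minimality.
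Therefore $n=0$, and
\[
 U_\tau\cap B(x,\rho)\subseteq K.
\]
Taking closures yields $B(x,\rho)\subseteq K$.

(b)$\Rightarrow$(c).
Let $O:=\Int K$.  Each $f_i(O)$ is an open subset of $K$, hence of $O$.  For
$i\ne j$, the set $f_i(O)\cap f_j(O)$ is open and, by \eqref{eq:disjoint},
null.  It is therefore empty.

(c)$\Rightarrow$(a).
Let $O$ be as in the open set condition.  For large $R$, the ball $B(0,R)$
meets $O$ and is mapped into itself by every $f_i$.  Replacing $O$ by
$O\cap B(0,R)$, we may assume that $O$ is bounded.  The disjoint subsets
$f_i(O)$ of $O$ have total volume $\Ld(O)$, so
\[
 \sum_ip_i(f_i)_*\bigl(\Ld|_O\bigr)=\sum_i\Ld|_{f_i(O)}=\Ld|_O.
\]
By uniqueness in \eqref{eq:invariance}, $\mu=\Ld|_O/\Ld(O)$.  Since $\mu(K)=1$,
we obtain $\Ld(K)\ge\Ld(O)>0$.

Finally, suppose that the three conditions hold.  The last argument, applied to
$O=\Int K$, gives $\mu(\Int K)=1$.  By Lemma~\ref{lem:volume}, $\Int K$ is
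dense in $K$ and $\Ld(\partial K)=0$.
\end{proof}

\section{Transversality}\label{sec:transversality}

From now on we assume \eqref{eq:norm} and let the translations vary.  For
$\omega,\omega'\in\Sigma$, define the linear map
\[
 L_{\omega,\omega'}:\R^N\longrightarrow\R^d,\qquad
 L_{\omega,\omega'}v:=\pi_v(\omega)-\pi_v(\omega').
\]
By \eqref{eq:coding}, $\|L_{\omega,\omega'}\|\le2\Lambda$ and
\begin{equation}\label{eq:prefix}
 L_{w\omega,w\omega'}=A_wL_{\omega,\omega'}.
\end{equation}
The following is the usual transversality estimate
\cite{Falconer1988,Solomyak1998}; for the form \eqref{eq:norm} of the norm
condition, see \cite{BSS2023}.

\begin{lemma}[Uniform surjectivity]\label{lem:surjective}
If $\omega_1\ne\omega'_1$, then
$|L_{\omega,\omega'}^*\xi|\ge\kappa|\xi|$ for every $\xi\in\R^d$.
\end{lemma}

\begin{proof}
Let $|\xi|=1$, $i:=\omega_1$, and $j:=\omega'_1$.  Take
\[
 v_i:=(1-\|A_i\|)\xi,\qquad v_j:=-(1-\|A_j\|)\xi,\qquad
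 v_k:=0\quad(k\ne i,j).
\]
Every $f_k$ maps the closed unit ball into itself, so $K_v$ lies in that ball.
Hence
\begin{align*}
 \langle L_{\omega,\omega'}^*\xi,v\rangle
 &=\bigl\langle\xi,\
   v_i-v_j+A_i\pi_v(\sigma\omega)-A_j\pi_v(\sigma\omega')\bigr\rangle\\
 &\ge2\bigl(1-\|A_i\|-\|A_j\|\bigr)\ge2\kappa.
\end{align*}
Since $|v|\le2$, the claim follows.
\end{proof}

We need the resulting volume bounds in both directions.

\begin{lemma}[Slab estimates]\label{lem:slab}
Let $L:\R^N\to\R^d$ be linear, with $\|L\|\le2\Lambda$ and
$|L^*\xi|\ge\beta|\xi|$ for all $\xi$, where $\beta>0$.  There are constants
$0<c,C<\infty$, depending only on $N,d,\Lambda,\beta$, with the following
properties.  For every ball $B(u,\rho)\subseteq\R^N$ and Borel set
$G\subseteq\R^d$,
\begin{equation}\label{eq:slab-upper}
 \LN\{v\in B(u,\rho):Lv\in G\}\le C\rho^{N-d}\Ld(G).
\end{equation}
If $|Lu|\le\beta\rho/4$ and $0<\eps\le\beta\rho/4$, then
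\begin{equation}\label{eq:slab-lower}
 \LN\{v\in B(u,\rho):|Lv|<\eps\}\ge c\rho^{N-d}\eps^d.
\end{equation}
\end{lemma}

\begin{proof}
Write $v=u+x+y$ with $x\in\ker L$ and $y\in(\ker L)^\perp$.  The restriction of
$L$ to $(\ker L)^\perp$ is an isomorphism onto $\R^d$ with singular values in
$[\beta,2\Lambda]$.  The set of $y$ with $L(u+y)\in G$ thus has $d$-dimensional
volume between $(2\Lambda)^{-d}\Ld(G)$ and $\beta^{-d}\Ld(G)$.  Since
$|x|<\rho$ on $B(u,\rho)$, Fubini's theorem gives \eqref{eq:slab-upper}.

Under the additional assumptions, $|L(u+y)|<\eps$ forces $|y|<\rho/2$.  For
every such $y$ and every $|x|<\rho/2$, the point $u+x+y$ lies in $B(u,\rho)$.
This gives \eqref{eq:slab-lower}.
\end{proof}

\section{Application to typical translations}\label{sec:typical}

Assume $\Delta=1$.  For $\gamma>0$, set
\[
 \mathcal E_\gamma:=\{v\in\R^N:\Ld(K_v)\ge\gamma\}.
\]
By \eqref{eq:coding}, $K_v\subseteq K_u+\overline B(0,\Lambda|v-u|)$.  Since
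$K_u$ is compact, $v\mapsto\Ld(K_v)$ is upper semicontinuous, and
$\mathcal E_\gamma$ is closed.

We first use the interior criterion to find two cylinders that share a small
round ball.  Their level is independent of the radius of the ball.

\begin{lemma}[Adjacent cylinders]\label{lem:adjacent}
Let $u\in\mathcal E_\gamma$.  There are $n\ge1$ and $r_0>0$ such that, for every
$0<r<r_0$, one can find $x\in\R^d$ and distinct $w,w'\in\Sigma_n$ with
\[
 \min\bigl\{\Ld(K_u^w\cap B(x,r)),\ \Ld(K_u^{w'}\cap B(x,r))\bigr\}
 \ge m^{-n}\Ld(B(0,r)).
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:interior}, $K_u$ contains a ball $B(x_0,2R)$.  Choose $n$
with $a^n\diam K_u<R/2$, and put $r_0:=R/4$.  For $0<r<r_0$ and
$w\in\Sigma_n$, let
\[
 G_w:=\bigl\{x\in\overline B(x_0,R):
       \Ld(K_u^w\cap B(x,r))\ge m^{-n}\Ld(B(0,r))\bigr\}.
\]
These sets are closed.  They cover $\overline B(x_0,R)$, because the $m^n$ sets
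$K_u^w$ cover each of the balls $B(x,r)$ in question.  Each $G_w$ has diameter
at most $R/2+2r<R$, so at least two of them are nonempty.  As
$\overline B(x_0,R)$ is connected, two distinct sets $G_w$ and $G_{w'}$
intersect.
\end{proof}

\begin{theorem}[The critical case]\label{thm:critical}
For every $\gamma>0$, $\LN(\mathcal E_\gamma)=0$.
\end{theorem}

\begin{proof}
Fix $u\in\mathcal E_\gamma$, and take $n$ and $r_0$ from
Lemma~\ref{lem:adjacent}.  In this proof, $c$ and $C$ are positive finite
constants that may depend on the matrices, $\gamma$, $u$, and $n$, but not on
$r$ or $\eps$.

Let $0<r<r_0$, choose $x,w,w'$ as in that lemma, and put
\[
 S:=\{\omega\in[w]:\pi_u(\omega)\in B(x,r)\},\qquad
 S':=\{\omega'\in[w']:\pi_u(\omega')\in B(x,r)\}.
\]
These sets of sequences remain fixed as the parameter varies.  By
\eqref{eq:uniform},
\begin{equation}\label{eq:S-mass}
 cr^d\le\Pp(S),\ \Pp(S')\le Cr^d.
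\end{equation}
Let $\nu:=\Pp|_S\otimes\Pp|_{S'}$, and define
\[
 I_\eps(v):=\eps^{-d}\,
 \nu\{(\omega,\omega'):|L_{\omega,\omega'}v|<\eps\}.
\]
Two sequences $\omega\in S$ and $\omega'\in S'$ have a common prefix of length
less than $n$.  By \eqref{eq:prefix} and Lemma~\ref{lem:surjective},
Lemma~\ref{lem:slab} applies to $L_{\omega,\omega'}$ with
$\beta:=\kappa b^n$.  Put $\rho:=8r/\beta$.

\emph{The total integral.}
On $S\times S'$ we have $|L_{\omega,\omega'}u|\le2r=\beta\rho/4$.  For
$0<\eps\le2r$, Tonelli's theorem, \eqref{eq:slab-lower}, and
\eqref{eq:S-mass} give
\begin{equation}\label{eq:total}
 \int_{B(u,\rho)}I_\eps\dd\LN
 \ge c\,r^{2d}\rho^{N-d}
 \ge c\,r^d\rho^N.
\end{equation}

\emph{Parameters in $\mathcal E_\gamma$.}
Let $y\in\mathcal E_\gamma$.  By \eqref{eq:uniform} at the parameter $y$, the
images of $\Pp|_S$ and $\Pp|_{S'}$ under $\pi_y$ have densities at most
$\gamma^{-1}\ind_{K_y^w}$ and $\gamma^{-1}\ind_{K_y^{w'}}$, respectively.
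Integrating first in $\omega'$ and using \eqref{eq:S-mass}, we obtain
\begin{equation}\label{eq:close-pairs}
 \nu\{|L_{\omega,\omega'}y|<t\}\le Cr^dt^d\qquad(t>0).
\end{equation}
In particular, $I_\eps(y)\le Cr^d$.  The same density bounds give
\[
 I_\eps(y)\le\gamma^{-2}\eps^{-d}
 \int_{|h|<\eps}\Ld\bigl(K_y^w\cap(K_y^{w'}+h)\bigr)\dd h.
\]
The integrand is continuous in $h$, and it vanishes at $h=0$ by
\eqref{eq:disjoint}.  Thus $I_\eps(y)\to0$ as $\eps\to0$.  By dominated
convergence,
\begin{equation}\label{eq:inside}
 \lim_{\eps\to0}\int_{B(u,\rho)\cap\mathcal E_\gamma}I_\eps\dd\LN=0.
\end{equation}

\emph{Parameters outside $\mathcal E_\gamma$.}
Let $z\notin\mathcal E_\gamma$ and $t:=\dist(z,\mathcal E_\gamma)>0$.  We claim
that
\begin{equation}\label{eq:whitney}
 \int_{B(z,5t)}I_\eps\dd\LN\le Cr^dt^N\qquad(\eps>0).
\end{equation}
Choose $y\in\mathcal E_\gamma$ with $|y-z|=t$.  If
$|L_{\omega,\omega'}v|<\eps$ for some $v\in B(z,5t)$, then
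\[
 |L_{\omega,\omega'}y|<\eps+12\Lambda t.
\]
By \eqref{eq:close-pairs}, the pairs satisfying this last inequality have
$\nu$-measure at most $Cr^d\max\{\eps,t\}^d$.  For each pair in $S\times S'$,
\[
 \LN\{v\in B(z,5t):|L_{\omega,\omega'}v|<\eps\}
 \le Ct^{N-d}\min\{\eps,t\}^d.
\]
This follows from \eqref{eq:slab-upper} when $\eps\le t$, and from the volume
of the ball when $\eps>t$.  Multiplying the two bounds and dividing by $\eps^d$
proves \eqref{eq:whitney}.

Apply the $5r$-covering lemma to the balls
\[
 B\bigl(z,\dist(z,\mathcal E_\gamma)\bigr),\qquad
 z\in B(u,\rho)\setminus\mathcal E_\gamma.
\]
Their radii are less than $\rho$ because $u\in\mathcal E_\gamma$.  We obtain
countably many disjoint balls
$B(z_k,t_k)\subseteq B(u,2\rho)\setminus\mathcal E_\gamma$ such that the balls
$B(z_k,5t_k)$ cover $B(u,\rho)\setminus\mathcal E_\gamma$.  By
\eqref{eq:whitney},
\begin{equation}\label{eq:outside}
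 \int_{B(u,\rho)\setminus\mathcal E_\gamma}I_\eps\dd\LN
 \le Cr^d\sum_kt_k^N
 \le Cr^d\,\LN\bigl(B(u,2\rho)\setminus\mathcal E_\gamma\bigr).
\end{equation}

\emph{Conclusion.}
Combine \eqref{eq:total}, \eqref{eq:inside}, and \eqref{eq:outside}, let
$\eps\to0$, and divide by $r^d$.  This yields
\[
 \LN\bigl(B(u,2\rho)\setminus\mathcal E_\gamma\bigr)\ge c\rho^N
 \qquad(0<\rho<8r_0/\beta).
\]
Hence $u$ is not a density point of $\mathcal E_\gamma$.  Since
$u\in\mathcal E_\gamma$ was arbitrary, the Lebesgue density theorem gives
$\LN(\mathcal E_\gamma)=0$.
\end{proof}

\section{Supercriticality implies positive volume}\label{sec:supercritical}

For $\|A_i\|<1/2$, the next statement is due to Jordan, Pollicott, and Simon
\cite{JPS2007}.  We include the standard transversality proof so that the whole
criterion is available under \eqref{eq:norm}.

\begin{proposition}\label{prop:supercritical}
If $\Delta>1$, then $\Ld(K_v)>0$ for $\LN$-almost every $v$.
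\end{proposition}

\begin{proof}
Put
\[
 J_\eps(v):=\eps^{-d}\,(\Pp\otimes\Pp)\{|L_{\omega,\omega'}v|<\eps\}.
\]
The diagonal of $\Sigma\times\Sigma$ is null.  The pairs whose longest common
prefix is $w$ have measure at most $p_w^2$.  For each of them, use
\eqref{eq:prefix}, Lemma~\ref{lem:surjective}, and \eqref{eq:slab-upper} with
$G=A_w^{-1}B(0,\eps)$.  For every $R>0$ this gives
\[
 \int_{B(0,R)}J_\eps\dd\LN
 \le CR^{N-d}\sum_{n\ge0}\sum_{w\in\Sigma_n}\frac{p_w^2}{|\det A_w|}
 =CR^{N-d}\sum_{n\ge0}\Delta^{-n}<\infty,
\]
with $C$ independent of $\eps$.  By Fatou's lemma,
$\liminf_kJ_{1/k}(v)<\infty$ for almost every $v$.

The function $g(x):=\mu_v(B(x,\eps/2))$ vanishes outside $K_v+B(0,\eps/2)$ and
satisfies
\[
 \int g\dd\Ld=\Ld(B(0,\eps/2)),\qquad
 \int g^2\dd\Ld\le\Ld(B(0,\eps/2))\,\eps^dJ_\eps(v).
\]
By Cauchy--Schwarz,
\[
 \Ld\bigl(K_v+B(0,\eps/2)\bigr)\ge\frac{\Ld(B(0,1/2))}{J_\eps(v)}.
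\]
The left-hand side tends to $\Ld(K_v)$ as $\eps\to0$, which proves the
proposition.
\end{proof}

\section{Proof of the main criterion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Delta<1$, the inequality $\Ld(K_v)\le\Delta\,\Ld(K_v)$ gives $\Ld(K_v)=0$
for every $v$.  If $\Delta=1$, then
\[
 \{v:\Ld(K_v)>0\}=\bigcup_{k\ge1}\mathcal E_{1/k},
\]
and each $\mathcal E_{1/k}$ is closed and, by Theorem~\ref{thm:critical}, null.
The case $\Delta>1$ is Proposition~\ref{prop:supercritical}.
\end{proof}

The critical case for self-affine measures follows as well.  Let
$q=(q_1,\ldots,q_m)$ be a probability vector with positive entries, and put
\[
 \chi(q):=\sum_iq_i\log\frac{|\det A_i|}{q_i},\qquad
 \mu_{q,v}:=(\pi_v)_*q^{\otimes\N}.
\]
The Lyapunov dimension exceeds $d$ exactly when $\chi(q)>0$.  In that case, if
$\|A_i\|<1/2$ for all $i$, the measure $\mu_{q,v}$ is absolutely continuous for
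almost every $v$ \cite{JPS2007}.  The corollary supplies the converse,
including equality.  For self-similar measures on the boundary $\chi(q)=0$,
compare Ngai and Wang \cite{NgaiWang2005}.

\begin{corollary}
Assume \eqref{eq:norm}.  If $\chi(q)\le0$, then $\mu_{q,v}$ is singular with
respect to $\Ld$ for almost every $v$.
\end{corollary}

\begin{proof}
If $q_i=|\det A_i|$ for all $i$, then $\Delta=1$ and Theorem~\ref{thm:main}
applies.  Otherwise, write $q_w:=q_{w_1}\cdots q_{w_n}$.  Under
$q^{\otimes\N}$, the sequence $\log(|\det A_{\omega|n}|/q_{\omega|n})$ is a
random walk whose steps have nonpositive mean and are not identically zero.
Its lower limit is almost surely $-\infty$.

For $k\ge1$, let $\mathcal W_k$ consist of the words $w$ with
$|\det A_w|\le2^{-k}q_w$ and with no proper prefix satisfying this inequality.
The corresponding cylinders are disjoint and have total measure one.  Hence,
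for every $v$, the set $G_k:=\bigcup_{w\in\mathcal W_k}K_v^w$ satisfies
\[
 \mu_{q,v}(G_k)=1,\qquad \Ld(G_k)\le2^{-k}\Ld(K_v).
\]
Thus $\mu_{q,v}$ is carried by the null set $\bigcap_kG_k$.
\end{proof}

\appendix

\section{Standard inputs}

\emph{Invariant measures} \cite{Hutchinson1981}.  For contractions
$f_1,\ldots,f_m$ of $\R^d$ and a probability vector $p$, exactly one compactly
supported Borel probability measure satisfies
\begin{equation}\label{eq:invariance}
 \mu=\sum_ip_i(f_i)_*\mu,
\end{equation}
namely the image of $p^{\otimes\N}$ under the coding map.

\emph{Density and covering} \cite[Chapter~2]{Mattila1995}.  Almost every point
of a measurable subset of Euclidean space is a point of density one with
respect to round balls.  Every family of balls with bounded radii has a
countable disjoint subfamily whose concentric fivefold enlargements cover the
union of the family.

\emph{Random walks.}  A real random walk with bounded, independent, identically
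distributed steps of nonpositive mean, not almost surely zero, has lower limit
$-\infty$ almost surely.  For negative mean this is the strong law of large
numbers.  For zero mean it follows from the law of the iterated logarithm.

\end{document}
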